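\documentclass[12pt]{amsart}

\usepackage{a4wide,amsmath,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\trace}{Trace}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[A short proof of effective junction conditions]{Effective junction
conditions for degenerate parabolic equations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider fully non-linear parabolic equations on a multi-dimensional
junction which reduce, along the junction hyperplane, to quasi-convex
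Hamilton-Jacobi equations. A theorem of Imbert and Nguyen states that a
monotone junction condition imposed in the relaxed sense yields a
flux-limited condition in the strong sense. We give a short, self-contained
proof based on one explicit perturbation of the test function. It uses no
critical slopes, no reduction of the set of test functions and no weak
continuity of sub-solutions. We also show by examples that the original
statement, read literally, is false in four respects, and we prove it with
the corresponding corrections. For first order equations and for Lipschitz
diffusion coefficients vanishing on the junction hyperplane, the assertion
about sub- and super-solutions needs no correction.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Degenerate parabolic equations on junctions}

Let $N\ge1$ and $d\ge0$. A \emph{junction} $J$ is obtained by gluing $N$
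half-spaces $J_i=\{x=(x',x_i):x'\in\R^d,\ x_i\ge0\}$ along their boundary
$\Gamma\simeq\R^d$. We set $J_i^*=J_i\setminus\Gamma$ and study
\begin{equation}\label{eq:main}
\begin{cases}
u_t+F_i(t,x,Du,D^2u)=0 & \text{in }(0,T)\times J_i^*,\quad i=1,\dots,N,\\
L(-u_t,\partial_1u,\dots,\partial_Nu,t,x',D'u)=0 & \text{on }(0,T)\times\Gamma.
\end{cases}
\end{equation}
Here $D'$ is the gradient in $x'$ and $\partial_i$ is the derivative in $x_i$
on the branch $J_i$. The unit vector in the direction of $x_i$ is denoted by
$e$. The hypotheses on the $F_i$ are those of Imbert and Nguyen \cite{in}.

\medskip
\noindent\textbf{Assumption (F).}
\begin{itemize}
\item[\bf (F1)] $F_i(t,x,p,B)$ is continuous, and non-increasing in the
symmetric matrix $B$.
\item[\bf (F2)] For each $R>0$ there is $C_R$ such that, whenever $x_i\le1$,
$|x'|+|B|\le R$ and $\mu>0$,
\[F_i(t,x,p,B+\mu\,e\otimes e)\ge F_i(t,x,p,B)-C_R\,\mu x_i^2.\]
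\item[\bf (F3)] For each $R>0$, $F_i\to+\infty$ as $|p|\to\infty$, uniformly
for $t\in(0,T)$ and $|x|+|B|\le R$.
\item[\bf (F4)] $F_i(t,(x',0),(p',p_i),B)=H_i(t,x',p',p_i)$ does not depend on
$B$, and $H_i$ is quasi-convex in $(p',p_i)$, i.e.\ its sublevel sets in
these variables are convex.
\end{itemize}

\medskip
\noindent\textbf{Assumption (L).}
\begin{itemize}
\item[\bf (L1)] $L(p_0,\dots,p_N,t,x',p')$ is continuous.
\item[\bf (L2)] $L$ is non-increasing in each of $p_0,\dots,p_N$.
\item[\bf (L3)] $L$ decreases strictly when all of $p_0,\dots,p_N$ increase
strictly.
\item[\bf (L4)] $L\to+\infty$ when one of $p_1,\dots,p_N$ tends to $-\infty$
and the other variables are fixed.
\item[\bf (L5)] $L(k,\dots,k,t,x',p')\to-\infty$ as $k\to+\infty$, for each
$(t,x',p')$.
\end{itemize}
Conditions (L4) and (L5) are weaker than their counterparts in \cite{in}.

\medskip
Two further conditions appear in parts of the main result. The first is the
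mirror image of (F2).
\begin{itemize}
\item[\bf (F2$'$)] For each $R>0$ there is $C_R$ such that, whenever
$x_i\le1$, $|x'|+|B|\le R$ and $\mu>0$,
\[F_i(t,x,p,B-\mu\,e\otimes e)\le F_i(t,x,p,B)+C_R\,\mu x_i^2.\]
\item[\bf (F5)] For $(t,x,p)$ in any compact set, there is $C$ such that
\[|F_i(t,x,p,B)-F_i(t,x,p,0)|\le Cx_i|B|\quad\text{for all }B.\]
\end{itemize}

\begin{ex}[The model case]\label{ex:model}
Let $F_i=H_i(t,x,p)-\trace(\sigma_i\sigma_i^T(x)B)$, where $H_i$ is
continuous, quasi-convex, and coercive uniformly in $(t,x)$. Suppose that
$\sigma_i$ is continuous, vanishes on $\Gamma$, and has last row $O(x_i)$.
Then (F) and (F2$'$) hold. If $\sigma_i$ is Lipschitz continuous, and in
particular if $\sigma_i=0$, then (F5) holds too.
\end{ex}

\begin{ex}[Kirchhoff conditions]
The function $L=-\sum_{i=1}^N\beta_ip_i$ with $\beta_i>0$ satisfies (L).
\end{ex}

Given a function $A(t,x',p')$, the \emph{flux-limited} junction function is
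\begin{equation}\label{eq:LA}
L_A(p_0,\dots,p_N,t,x',p')=-p_0+\max\Big(A(t,x',p'),\ \max_iH_i^-(t,x',p',p_i)\Big),
\end{equation}
where $H_i^-(t,x',p',p_i)=\min_{r\le p_i}H_i(t,x',p',r)$ is the
non-increasing part of $H_i$. A \emph{relaxed} solution may satisfy, at a
point of $\Gamma$, one of the equations instead of the junction condition. A
\emph{flux-limited} solution has to satisfy $L_A=0$ there. Precise
definitions are in Section~\ref{sec:visc}.

\subsection{Main result}

When $\xi=(t,x',p')$ is fixed, we write, for $r,\lambda\in\R$ and $q\in\R^N$,
\begin{equation}\label{eq:frozen}
h_i(r)=H_i(t,x',p',r),\qquad
\ell(\lambda,q)=L(\lambda,q_1,\dots,q_N,t,x',p').
\end{equation}

\begin{defn}[The effective flux limiter {\cite[Definition~1.7]{in}}]\label{def:AL}
Let $A_0=\max_i\min_\R h_i$. Let $p_i^0$ be the smallest solution of
$h_i=A_0$ which is not below the smallest minimizer of $h_i$. If
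$\ell(A_0,p^0)\le0$, set $A_L(\xi)=A_0$. Otherwise, $A_L(\xi)$ is the unique
$\lambda\ge A_0$ for which there is $p^+\in\R^N$ with
\begin{equation}\label{eq:defAL}
p_i^+\ge p_i^0\ \text{ and }\ h_i(p_i^+)=\lambda\ \text{ for all }i,
\qquad \ell(\lambda,p^+)=0.
\end{equation}
\end{defn}

A test function is called \emph{regular} if its Hessian stays locally bounded
up to $\Gamma$.

\begin{thm}[Effective junction conditions]\label{thm:main}
Assume \emph{(F)} and \emph{(L)}.
\begin{enumerate}[i)]
\item The function $A_L$ is well defined and continuous, and
\begin{equation}\label{eq:min}
A_L=\min\big\{\lambda:\ \exists q\in\R^N,\ \ \max_ih_i(q_i)\le\lambda,\ \
\ell(\lambda,q)\le0\big\}.
\end{equation}
Moreover $\inf_{(0,T)\times K}A_L(\cdot,\cdot,p')\to+\infty$ as
$|p'|\to\infty$ for every bounded $K\subset\Gamma$. One can take $K=\Gamma$
if some $H_i$ is coercive uniformly on $(0,T)\times\Gamma$.
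\item Every $L$-relaxed sub-solution of \eqref{eq:main} is an
$A_L$-flux-limited sub-solution for regular test functions. The same is true
of super-solutions if \emph{(F2$'$)} holds.
\item If \emph{(F5)} holds, every $L$-relaxed sub-solution (resp.\
super-solution) is an $A_L$-flux-limited sub-solution (resp.\ super-solution)
for all test functions. Neither \emph{(F2)} nor \emph{(F2$'$)} is needed
here.
\item If the sets $\{(q,p'):L(\lambda,q,t,x',p')\le0\}$ are convex for all
$(\lambda,t,x')$, then $A_L$ is quasi-convex in $p'$.
\end{enumerate}
\end{thm}

\subsection{Comments on the main result}

Theorem~\ref{thm:main} is a corrected form of \cite[Theorem~1.9]{in}. The
proof in \cite{in} establishes the weak continuity of sub-solutions by means
of a density theorem from non-smooth analysis, and then two lemmas on
critical normal slopes. These feed into a theorem reducing the set of test
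functions, whose proof is taken from \cite{im13}. The continuity and
quasi-convexity of $A_L$ are taken from \cite{im14}.

We replace the analytic part of this chain by Lemma~\ref{lem:bend}. Let
$\phi$ touch a sub-solution from above on $\Gamma$, with normal slopes $p_i$,
and let $q_i\le p_i$. The function
\[\phi-(p_i-q_i)\Big(x_i-\frac{x_i^{1+\eta}}{1+\eta}\Big)\]
tends to $\phi$ uniformly near the contact point as $\eta\to0$. Up to small
errors, its normal slopes are $q_i$ on $\Gamma$ and lie in $[q_i,p_i]$
nearby. If all slopes in $[q_i,p_i]$ violate the equation, the new contact
point has to be on $\Gamma$, and the junction inequality has to hold there
with slopes $q_i$. It then remains to choose $q$, which \eqref{eq:min} makes
easy. No result on viscosity solutions is used besides their definition.

\subsection{Comments on assumptions}\label{ss:assumptions}

The statement of \cite[Theorem~1.9]{in} cannot be proved word for word,
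because it is false. Theorem~\ref{thm:main} departs from it at four places,
and Section~\ref{sec:counter} gives a counter-example for each.
\begin{enumerate}[(1)]
\item The assertion on super-solutions is made in \cite{in} without (F2$'$).
It then fails, even for classical solutions (Example~\ref{ex:super}). In the
proof of \cite[Lemma~3.4]{in}, the Hessian of a cut-off term is treated as
bounded, whereas it has size $\eps/\delta$ with $\delta<\eps$.
\item Test functions are only $C^1$ up to $\Gamma$ in
\cite[Definition~2.1]{in}, but the same proof evaluates their Hessian on
$\Gamma$. Part ii) covers all test functions for which this makes sense.
Without a condition such as (F5), the assertion fails for the others
(Example~\ref{ex:test}).
\item Coercivity of $A_L$ is claimed uniformly on $\Gamma$, but (F3) is only
local in $x$ (Example~\ref{ex:coercive}).
\item Quasi-convexity of $A_L$ is claimed when $L$ is quasi-convex in $p'$
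alone. This is not enough (Example~\ref{ex:convex}). Joint quasi-convexity in
$(p_1,\dots,p_N,p')$ is enough, by iv).
\end{enumerate}
For the model case with Lipschitz $\sigma_i$ and a Kirchhoff condition,
Theorem~\ref{thm:main} gives every conclusion of \cite[Theorem~1.9]{in} as it
stands. The applications in \cite{in} use that theorem only for first order
equations, so they are not affected by (1) and (2).

\subsection{Review of literature}

The reduction of junction conditions to flux-limited ones is due to Imbert
and Monneau \cite{im13,im14} for first order equations. Imbert and Nguyen
\cite{in} added Kirchhoff conditions and second order terms. Guerand
\cite{guerand} treated non-convex Hamiltonians on a half-line.

The simplest later treatments that we know are those of Forcadel, Imbert and
Monneau \cite{fim}, of Forcadel and Monneau \cite{fm}, and of Barles and
Chasseigne \cite{bc}. The results in question concern first order equations.
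To our knowledge, their proofs still rely on a study of the extremal normal
slopes of the solution. Formula \eqref{eq:min} is a variant of the
representations in \cite[Proposition~4.1]{in} and is in the spirit of the
relaxation formulas of \cite{fim,fm}. Conditions on $H_i$ along a whole
segment of slopes appear in the Godunov relaxation of \cite{fim,fm}.

For first order equations, Lemma~\ref{lem:bend} can be deduced from the
critical slope lemmas of \cite{im13}. A closely related fact is obtained by
Lions and Souganidis \cite{ls}, after a blow-up, within their proof of the
comparison principle. Our contribution is the direct proof of the lemma,
valid with second order terms, and the observation that it makes the other
steps unnecessary.

Perturbing a test function by a function of the distance to the boundary is a
classical device, see \cite[Section~7]{cil}. For the Kirchhoff condition with
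two branches, see \cite[Section~6]{bbci}. The mollification in
Lemma~\ref{lem:mollify} is classical too. Diffusions that vanish linearly at
the junction, as in (F5), are mentioned in \cite{ls}. Zhu \cite{zhu} recently
derived an effective boundary condition for a specific equation on a
half-line whose diffusion vanishes more slowly than (F2) allows.

\subsection{Organization of the paper}

Section~\ref{sec:visc} contains the definitions. The key lemma is proved in
Section~\ref{sec:bend}, and Theorem~\ref{thm:main} in
Section~\ref{sec:proof}. Section~\ref{sec:counter}, which is not needed for
the proof, contains the counter-examples.

\subsection{Notation}

We write $\one=(1,\dots,1)\in\R^N$ and $r^\pm=\max(\pm r,0)$. A formula
containing $x_i$, such as $\phi+c_ix_i$, defines a function on $J$ branch by
branch. For $P=(t,x)$ and $P_0=(t_0,x_0')\in(0,T)\times\Gamma$ we set
$|P-P_0|^2=|t-t_0|^2+|x'-x_0'|^2+x_i^2$.

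If a test function $\phi$ and a point $P_0\in(0,T)\times\Gamma$ are given, we
put
\begin{equation}\label{eq:jet}
\lambda=-\phi_t(P_0),\qquad p'=D'\phi(P_0),\qquad p_i=\partial_i\phi(P_0).
\end{equation}
The functions $h_i$, $\ell$ and $A_L$ are then taken at $\xi=(t_0,x_0',p')$,
and $h_i^-(p_i)=\min_{r\le p_i}h_i(r)$.

\section{Relaxed and flux-limited solutions}\label{sec:visc}

The three notions below are those of \cite[Section~2]{in}.

\subsection{Test functions}

\begin{defn}[Test functions]
A \emph{test function} is a continuous function $\phi$ on $(0,T)\times J$
which is $C^1$ on each $(0,T)\times J_i$, and $C^2$ in $x$ on each
$(0,T)\times J_i^*$. It \emph{touches $u$ from above} (resp.\ \emph{below})
at $P_0$ if $u-\phi$ has a local maximum (resp.\ minimum) equal to $0$ at
$P_0$.
\end{defn}

The next lemma serves only for part iii) of the theorem.

\begin{lem}[Mollification near $\Gamma$]\label{lem:mollify}
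For every test function $\phi$ there is a test function $\tilde\phi$ with the
same values and first derivatives on $(0,T)\times\Gamma$, such that
$x_iD^2\tilde\phi\to0$ at every point of $(0,T)\times\Gamma$.
\end{lem}

\begin{proof}
Let $\rho$ be smooth, even, of integral $1$, and compactly supported in the
open unit ball of $\R^{d+1}$. On $(0,T)\times J_i$ set
$\tilde\phi(t,x)=\int\phi(t,x+x_iy)\rho(y)\,dy$. This function is $C^1$, and
\[D\tilde\phi(t,x)=\int\big[D\phi+(y\cdot D\phi)\,e\big](t,x+x_iy)\,\rho(y)\,dy.\]
As $\rho$ is even, $\tilde\phi$ and $\phi$ agree to first order on
$(0,T)\times\Gamma$. Each component of $D\tilde\phi$ is a finite sum of terms
$g=\int f(t,x+x_iy)\kappa(y)\,dy$, with $f$ continuous and $\kappa$ smooth
and compactly supported. For $x_i>0$, change variables to $w=x+x_iy$ and
differentiate the kernel. For any vector $v$ this gives
\[x_i\,v\cdot Dg=-\int f(t,x+x_iy)\,\dive_y\big[(v+(v\cdot e)y)\kappa(y)\big]\,dy.\]
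The right-hand side is continuous up to $x_i=0$. It vanishes there, because
the divergence has integral zero.
\end{proof}

\subsection{Relaxed solutions}

\begin{defn}[$L$-relaxed solutions]
An upper semi-continuous function $u:(0,T)\times J\to\R$ is an
\emph{$L$-relaxed sub-solution} of \eqref{eq:main} if, for every test
function $\phi$ touching $u$ from above at a point $P_0$:
\begin{enumerate}[(a)]
\item $\phi_t+F_i(t,x,D\phi,D^2\phi)\le0$ at $P_0$, if
$P_0\in(0,T)\times J_i^*$;
\item $\ell(\lambda,p_1,\dots,p_N)\le0$, or $h_i(p_i)\le\lambda$ for some
$i$, if $P_0\in(0,T)\times\Gamma$.
\end{enumerate}
For \emph{super-solutions}, $u$ is lower semi-continuous, $\phi$ touches from
below, and the inequalities are reversed.
\end{defn}

\subsection{Flux-limited solutions}

\begin{defn}[Flux-limited solutions]
Let $A\ge A_0$. An \emph{$A$-flux-limited sub-solution} is defined in the
same way, with (b) replaced by $L_A\le0$, that is,
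\begin{equation}\label{eq:FL}
\max\Big(A,\ \max_ih_i^-(p_i)\Big)\le\lambda.
\end{equation}
For \emph{super-solutions} this inequality is reversed. We add the words
``for regular test functions'' if it is required only for regular $\phi$.
\end{defn}

\section{Bending test functions along the junction hyperplane}\label{sec:bend}

We say that a test function $\phi$ touching from above is \emph{adapted} in
either of two cases:
\begin{itemize}
\item[($\alpha$)] (F2) holds and $\phi$ is regular;
\item[($\beta$)] (F5) holds and $x_iD^2\phi\to0$ at every point of
$(0,T)\times\Gamma$.
\end{itemize}
For test functions touching from below, (F2$'$) takes the place of (F2).

\begin{lem}[Changing the normal slopes]\label{lem:bend}
Let $\phi$ be an adapted test function touching $u$ at
$P_0\in(0,T)\times\Gamma$, with derivatives \eqref{eq:jet}, and let
$q\in\R^N$.
\begin{enumerate}[i)]
\item Suppose that $u$ is an $L$-relaxed sub-solution and $\phi$ touches from
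above. If $h_i>\lambda$ on $[q_i,\max(p_i,q_i)]$ for all $i$, then
$\ell(\lambda,q)\le0$.
\item Suppose that $u$ is an $L$-relaxed super-solution and $\phi$ touches
from below. If $h_i<\lambda$ on $[\min(p_i,q_i),q_i]$ for all $i$, then
$\ell(\lambda,q)\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
i) Add $(q_i-p_i)^+x_i+|P-P_0|^2$ to $\phi$, which remains adapted. We may
thus assume that $c_i:=p_i-q_i\ge0$, that $h_i>\lambda$ on $[q_i,p_i]$, and
that $u-\phi\le-|P-P_0|^2$ on a compact neighbourhood $V$ of $P_0$ in which
$x_i\le1$. For $\eta>0$ define the test function
\[\phi^\eta=\phi-c_i\psi_\eta(x_i),\qquad
\psi_\eta(s)=s-\frac{s^{1+\eta}}{1+\eta}.\]
Since $\psi_\eta'(s)=1-s^\eta$, we have $\psi_\eta(0)=0$, $\psi_\eta'(0)=1$
and, for $0<s\le1$,
\begin{equation}\label{eq:psi}
0\le\psi_\eta\le\eta,\qquad 0\le\psi_\eta'\le1,\qquad
0\le-s\psi_\eta''\le\eta.
\end{equation}
Let $P_\eta$ be a maximum point of $u-\phi^\eta$ on $V$. Comparing with $P_0$
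gives $|P_\eta-P_0|^2\le\eta\max_ic_i$. Hence $P_\eta\to P_0$ and, for small
$\eta$, $\phi^\eta$ plus a constant touches $u$ from above at $P_\eta$.
Moreover $(-\phi_t^\eta,D'\phi^\eta)(P_\eta)\to(\lambda,p')$.

Suppose that $P_\eta\in(0,T)\times J_i^*$ for some $i$ along a sequence
$\eta\to0$. By \eqref{eq:psi}, after extraction,
$\partial_i\phi^\eta(P_\eta)\to r\in[q_i,p_i]$. At $P_\eta$ we also have
\[D^2\phi^\eta=D^2\phi+\mu\,e\otimes e\quad\text{with}\quad
0\le x_i\mu\le c_i\eta.\]
In case ($\alpha$), (F2) allows us to drop the term $\mu\,e\otimes e$ from
the viscosity inequality at the cost of an error $O(\eta)$. In case
($\beta$), (F5) allows us to drop the whole Hessian at the cost of an error
$o(1)$. In both cases
\[\phi^\eta_t(P_\eta)+F_i\big(P_\eta,D\phi^\eta(P_\eta),B_\eta\big)\le o(1)\]
with $B_\eta$ bounded. By continuity of $F_i$ and (F4), we get
$h_i(r)\le\lambda$, a contradiction.

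Therefore $P_\eta\in(0,T)\times\Gamma$ for small $\eta$, and
$\partial_i\phi^\eta(P_\eta)=\partial_i\phi(P_\eta)-c_i\to q_i$ for all $i$.
Since $h_i(q_i)>\lambda$, all the quantities $\phi_t^\eta+H_i$ are positive
at $P_\eta$ for small $\eta$. So the inequality $L\le0$ holds at $P_\eta$,
and in the limit $\ell(\lambda,q)\le0$.

ii) Subtract $(p_i-q_i)^+x_i+|P-P_0|^2$ from $\phi$, so that $c_i\le0$. Use
the same $\phi^\eta$ and a minimum point of $u-\phi^\eta$. Now $\mu\le0$, so
(F2$'$) replaces (F2), and the argument is the same with the inequalities
reversed.
\end{proof}

\begin{rem}
One may prefer to define relaxed solutions with test functions that are $C^2$
up to $\Gamma$. In that case use
$\psi_\eta(s)=\int_0^s\big(1-(\tau+\eta^{1/\eta})^\eta\big)\,d\tau$. It is
smooth, it satisfies \eqref{eq:psi} for $s,\eta\le1/2$, and
$\psi_\eta'(0)=1-\eta\to1$. The proof for case ($\alpha$) is otherwise
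unchanged.
\end{rem}

\section{Proof of the main theorem}\label{sec:proof}

We first study the right-hand side of \eqref{eq:min}. Call a pair
$(\lambda,q)\in\R\times\R^N$ \emph{admissible} at $\xi$ if
\[h_i(q_i)\le\lambda\ \text{ for all }i\qquad\text{and}\qquad
\ell(\lambda,q)\le0,\]
and \emph{strictly admissible} if all these inequalities are strict.

\begin{prop}[Representation of $A_L$]\label{prop:AL}
At each $\xi$ there is a least $\lambda$, denoted by $A(\xi)$, which belongs
to an admissible pair. For every $\lambda\in\R$,
\begin{align}
A\le\lambda&\iff\text{some pair }(\lambda,q)\text{ is admissible},\label{eq:le}\\
A<\lambda&\iff\text{some pair }(\lambda,q)\text{ is strictly admissible}.\label{eq:lt}
\end{align}
Moreover, $A_L$ is well defined and equal to $A$.
\end{prop}

\begin{proof}
By (L5) and (L2), the pair $(\max(k,\max_ih_i(k)),k\one)$ is admissible for
large $k$. Every admissible pair has $\lambda\ge A_0$, and by (F3) those with
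$\lambda$ below a given bound form a compact set. So $A$ exists and
$A\ge A_0$, and \eqref{eq:le} follows from (L2). If $(A,q)$ is admissible and
$\lambda>A$, then $(\lambda,q+\eps\one)$ is strictly admissible for small
$\eps>0$, by (L3). Conversely, a strictly admissible pair stays admissible
when $\lambda$ is slightly decreased. This proves \eqref{eq:lt}.

We now compare with Definition~\ref{def:AL}. If $\ell(A_0,p^0)\le0$, then
$(A_0,p^0)$ is admissible, so $A=A_0=A_L$. Suppose that $\ell(A_0,p^0)>0$. On
$[p_i^0,+\infty)$ the function $h_i$ is non-decreasing and goes from $A_0$ to
$+\infty$. Hence $\{r\ge p_i^0:h_i(r)=A\}$ is a non-empty interval
$[a_i,b_i]$.

An admissible pair $(A,q)$ has $q_i\le b_i$ for all $i$, so $\ell(A,b)\le0$.
We also have $\ell(A,a)\ge0$. Indeed, if $A=A_0$ then $a=p^0$. If $A>A_0$ and
$\ell(A,a)<0$, then $(A,a-\eps\one)$ is strictly admissible for small $\eps$,
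against \eqref{eq:lt}. Thus $\ell(A,\cdot)$ vanishes on the segment from $a$
to $b$, and $\lambda=A$ solves \eqref{eq:defAL}.

Finally, any solution $(\lambda,p^+)$ of \eqref{eq:defAL} is admissible, so
$\lambda\ge A$. If $\lambda>A$, then $p_i^+>b_i$ for all $i$, and (L3) gives
$0=\ell(\lambda,p^+)<\ell(A,b)\le0$. Hence $\lambda=A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Parts i) and iv).} Proposition~\ref{prop:AL} gives \eqref{eq:min}. The
set $\{\xi:A_L(\xi)<\lambda\}$ is open by \eqref{eq:lt}. The set
$\{\xi:A_L(\xi)\le\lambda\}$ is closed by \eqref{eq:le}, since (F3) bounds
$q$ locally uniformly in $\xi$. So $A_L$ is continuous. The coercivity
statements follow from $A_L\ge\min_rH_i(t,x',p',r)$, which holds for every
$i$. By \eqref{eq:le} again, $\{p':A_L(t,x',p')\le\lambda\}$ is the
projection of
\[\big\{(q,p'):\ H_i(t,x',p',q_i)\le\lambda\text{ for all }i,\ \
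L(\lambda,q,t,x',p')\le0\big\}.\]
Under (F4) and the hypothesis of iv), this set is convex, and so is its
projection.

\smallskip
For ii) and iii), only contact points $P_0\in(0,T)\times\Gamma$ need to be
considered. We first treat adapted test functions.

\smallskip
\emph{Sub-solutions.} Let $\phi$ be adapted and touch an $L$-relaxed
sub-solution from above at $P_0$. Suppose that $h_j^-(p_j)>\lambda$ for some
$j$, that is, $h_j>\lambda$ on $(-\infty,p_j]$. For $i\ne j$, fix
$q_i\ge p_i$ with $h_i(q_i)>\lambda$. Lemma~\ref{lem:bend} gives
$\ell(\lambda,q)\le0$ for every $q_j\le p_j$, which contradicts (L4). Hence
$h_i^-(p_i)\le\lambda$ for all $i$.

In particular, $b_i=\max\{r:h_i(r)\le\lambda\}$ exists. Since $h_i>\lambda$
on $(b_i,+\infty)$, Lemma~\ref{lem:bend} gives
$\ell(\lambda,b+\eps\one)\le0$ for all $\eps>0$. So $(\lambda,b)$ is
admissible, and $A_L\le\lambda$. This proves \eqref{eq:FL}.

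\smallskip
\emph{Super-solutions.} Let $\phi$ be adapted and touch an $L$-relaxed
super-solution from below at $P_0$. Suppose that $A_L<\lambda$ and
$h_i^-(p_i)<\lambda$ for all $i$. By \eqref{eq:lt}, there is a strictly
admissible pair $(\lambda,q)$. The set $\{h_i<\lambda\}$ is an interval which
contains $q_i$ and a point of $(-\infty,p_i]$. It therefore contains
$[\min(p_i,q_i),q_i]$. Lemma~\ref{lem:bend} gives $\ell(\lambda,q)\ge0$,
which contradicts strict admissibility. This proves the reverse of
\eqref{eq:FL}, and part ii) follows.

\smallskip
\emph{Part iii).} Assume (F5). Let $\phi$ be any test function touching $u$
from above (resp.\ below) at $P_0$, and let $\tilde\phi$ be given by
Lemma~\ref{lem:mollify}. For each $\eps>0$ we have
$|\tilde\phi-\phi|\le\eps x_i$ near $P_0$. So $\tilde\phi+\eps x_i$ (resp.\
$\tilde\phi-\eps x_i$) touches $u$ at $P_0$ from the same side, and it is
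adapted. Hence \eqref{eq:FL} (resp.\ its reverse) holds with $p_i\pm\eps$ in
place of $p_i$. Letting $\eps\to0$ completes the proof.
\end{proof}

\section{Counter-examples}\label{sec:counter}

This section justifies the four points of Subsection~\ref{ss:assumptions}. In
all the examples $N=1$,
\[L=g(p')-p_0-p_1\qquad\text{and}\qquad H_1=a(x',p')+|p_1|,\]
with $g$ continuous and bounded. Then (L) holds. Moreover $L\to\pm\infty$
uniformly in $(t,x',p')$ when $p_0$ or $p_1$ tends to $\mp\infty$ and the
other stays bounded, so the stronger form of (L) in \cite{in} holds too.
Formula \eqref{eq:min} gives
\begin{equation}\label{eq:exAL}
A_L=\max\Big(a,\frac{a+g}2\Big).
\end{equation}

\begin{ex}[Super-solutions without (F2$'$)]\label{ex:super}
Take $d=0$, $g=1$ and
\[F_1(x,p,B)=|p|-3x^{1/3}+x^2(B^-)^3.\]
Assumption (F) holds, with $C_R=3R^2$ in (F2). Here $a=0$, so $A_L=1/2$. The
function $u=-t-\frac94x^{4/3}$ has $u_x=-3x^{1/3}$ and $u_{xx}=-x^{-2/3}$. It
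satisfies the equation for $x>0$, and the condition $L=0$ at $x=0$, in the
classical sense. It is therefore an $L$-relaxed solution. But the smooth
function $\phi=-t-x/4$ touches $u$ from below at $x=0$, and there
\[L_{A_L}=-1+\max(1/2,1/4)<0.\]
So $u$ is not an $A_L$-flux-limited super-solution.
\end{ex}

\begin{ex}[Test functions that are not regular]\label{ex:test}
Take $d=1$ and $g=-1$, write $x=(y,s)$ with $s\ge0$, and let
\[F_1=|p'|+|p_1|-11|y|^{1/3}-s^{1/2}B_{yy}.\]
Both (F) and (F2$'$) hold. With $w=|y|^{4/3}$, consider the continuous,
time-independent function
\[u=7w-\frac{s^2}{s+w},\qquad u(0,0)=0.\]
We check that it is an $L$-relaxed sub-solution. Put
$\theta=s/(s+w)\in[0,1]$. For $y\ne0$ and $s>0$,
\begin{gather*}
u_s=-\theta(2-\theta),\qquad
|u_y|=\tfrac43(7+\theta^2)|y|^{1/3}\le11|y|^{1/3},\\
u_{yy}=\tfrac49w^{-1/2}\big(7+\theta^2-8\theta^2(1-\theta)\big)\ge2w^{-1/2}.
\end{gather*}
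Thus $s^{1/2}u_{yy}\ge2\theta^{1/2}\ge|u_s|$, and $F_1\le0$ at these points.
At points with $y=0$ and $s>0$, no test function touches $u$ from above,
because $u(y,s)-u(0,s)\ge7|y|^{4/3}$. On $\Gamma$, a test function touching
from above has $\phi_t=0$ and $\partial_1\phi\ge-1$, because
$u(y,s)\ge u(y,0)-s$. Hence $L\le0$ there.

On the other hand,
\[u=7w-s+\frac{sw}{s+w}\le8(y^2+s^2)^{2/3}-s=:\phi.\]
The test function $\phi$ touches $u$ from above at $y=s=0$, with $\lambda=0$,
$p'=0$ and $p_1=-1$. Since $h_1^-(-1)=1>0$, inequality \eqref{eq:FL} fails
for every $A$.
\end{ex}

\begin{ex}[Coercivity is not uniform on $\Gamma$]\label{ex:coercive}
Take $d=1$, $g=0$ and $F_1=|p'|/(1+|x'|)+|p_1|$. Assumption (F) holds. By
\eqref{eq:exAL}, $A_L=|p'|/(1+|x'|)$, and its infimum over $x'$ is $0$ for
every $p'$.
\end{ex}

\begin{ex}[Quasi-convexity of $L$ in $p'$ is not enough]\label{ex:convex}
Take $d=1$, $F_1=|p'|+|p_1|$ and $g(p')=4\min\big(1,(p'+2)^+\big)$. Then $L$
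is monotone in $p'$, hence quasi-convex in $p'$. By \eqref{eq:exAL},
$A_L(-2)=A_L(0)=2$, whereas $A_L(-1)=5/2$. So $\{A_L\le2\}$ is not convex.
\end{ex}

\end{document}
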